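\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Xbar}{\overline{X}}
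\newcommand{\Ybar}{\overline{Y}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We give a short proof of the modularity lifting theorem in parallel weight one of Kassaei, Sasaki and Tian. Analytic continuation and gluing of overconvergent forms are replaced by one algebraic statement: a weight one Hilbert modular form modulo $p^n$ on the ordinary locus extends to the whole Hilbert modular variety if it is an eigenvector for the operators $T_\fp$, $\fp|p$. This is proved by comparing orders of poles at the generic points of the non-ordinary divisor. The argument also allows $p$ to ramify in the base field and the representation to be wildly ramified at $p$.
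\end{abstract}

\title{Modularity lifting in parallel weight one by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Buzzard and Taylor \cite{BT} found a way to prove that a two-dimensional $p$-adic Galois representation over $\Q$, unramified at $p$, comes from a modular form of weight one. Ordinary modularity lifting theorems attach to it two overconvergent eigenforms, and these are continued into the supersingular region and glued. Buzzard \cite{Bu} then allowed ramification at $p$.

Over totally real fields the method was carried out, under various restrictions at $p$, by Sasaki \cite{Sa1}, Kassaei \cite{Ka1}, Pilloni \cite{Pi} and Kassaei--Sasaki--Tian \cite{KST}, and later in general by Pilloni--Stroh \cite{PS} and Sasaki \cite{Sa2}. In these works the hard step is to show that the $p$-adic forms are classical, and it rests on rigid analytic continuation. Our purpose is to replace this step by a short algebraic argument.

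For comparison, we recall the three stages of the proof in \cite{KST}. The forms are first continued to most of the tube of the Goren--Kassaei strata \cite{GoK} of codimension at most one; this requires the dynamics of $U_p$ on partial degrees and a computation with Breuil--Kisin modules. They are next glued to their Atkin--Lehner transforms, which requires control of the connected components of the overlaps. Finally, a study of the closures of the strata shows that a rigid Koecher principle applies to what remains.

We use no overconvergence, no rigid geometry and no global information on strata. We work at level prime to $p$, modulo powers of $p$, and at points of codimension one of the special fibre. With the notation fixed below, the result is the following.

\begin{thm}\label{thm:extension}
Let $f$ be a section of $\omega$ over the ordinary locus $X_n^{\ord}$ of the Hilbert modular variety modulo $\varpi^n$. Suppose that $T_\fp f=a_\fp f$, with $a_\fp\in\cO$, for every $\fp|p$. Then $f$ extends to a section of $\omega$ over $X_n$.
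\end{thm}

The reason is already visible on the modular curve. Take the first power of $p$ modulo which $f$ has a pole. The polar part is then an object in characteristic $p$, and it is an eigenvector of $T_p$, because $T_p$ preserves regular sections. In weight one $T_p=U+\langle p\rangle V$. The operator $V$ turns a pole of order $m\geq 1$ into one of order $pm+1$, which $U$ cannot cancel. So there is no such eigenvector.

Two new points arise in higher dimension. The analogue of $V$ permutes the non-ordinary divisors and is unramified along some of them; we deal with this by measuring poles against the Hasse invariant (Lemma \ref{lem:choice}). Moreover, the Hecke correspondence has fibres of positive dimension, along which local lifts need not glue; but they do glue after multiplication by an equation of the divisor (Lemma \ref{lem:glue}).

Theorem \ref{thm:extension} is insensitive to the ramification of $p$ in the base field. We may therefore remove the ramification of the Galois representation by a soluble base change, and we obtain:

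\begin{thm}\label{thm:main}
Let $p>2$ be a prime and $F$ a totally real field. If $p=5$, assume $[F(\zeta_5):F]=4$, as is the case when $5$ is unramified in $F$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with maximal ideal $\fm$, and let $\rho:G_F\to\GL_2(\cO)$ be continuous with reduction $\rhobar$. Suppose that
\begin{itemize}
\item $\rho$ ramifies at only finitely many primes;
\item for each $\fp|p$, the restriction $\rho|_{D_\fp}$ is a sum of two characters $\alpha_\fp,\beta_\fp$ which have finite order on $I_\fp$ and differ modulo $\fm$;
\item $\rhobar\cong\rhobar_g$ for a Hilbert eigenform $g$ of parallel weight $2$ such that $\rho_g$ is potentially Barsotti--Tate and potentially ordinary at each $\fp|p$;
\item $\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
\end{itemize}
Then $\rho\cong\rho_f$ for a cuspidal Hilbert newform $f$ of parallel weight one, whose level is the Artin conductor of $\rho$. If every $\alpha_\fp/\beta_\fp$ is tamely ramified, then a twist of $f$ by a character of finite order has level $\Gamma_1(Np)$ with $N$ prime to $p$. No twist is needed if, in addition, one of $\alpha_\fp,\beta_\fp$ is unramified for each $\fp$.
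\end{thm}

\begin{rem}
The main theorem of \cite{KST} is the case where $p$ is unramified in $F$ and the $\alpha_\fp/\beta_\fp$ are tame. The level $\Gamma_1(Np)$ in its statement has to be read up to twist, as above. Indeed, the hypotheses are stable under all twists of finite order, and the forms of that level constructed in \cite{KST} belong to twists of $\rho$. The application to the Artin conjecture in \cite{KST} combines this theorem with a separate residual modularity result, which we do not revisit.
\end{rem}

What is new here is the proof. Results of the strength of Theorem \ref{thm:main}, even without the assumption that $\alpha_\fp$ and $\beta_\fp$ differ modulo $\fm$, are in \cite{PS,Sa2}, and the idea of moving the ramification from the representation to the field comes from there. The closest antecedent of Theorem \ref{thm:extension} known to us is the work of Gee--Kassaei \cite{GeK} and Kassaei \cite{Ka2} in characteristic $p$. They show that a combination of companion forms of weight $p$ is divisible by the Hasse invariant, which is in substance the case $n=1$. That case does not suffice, since weight one forms modulo $p$ need not lift; our contribution is the passage from $n$ to $n+1$. The effect of $T_p$ on poles at supersingular points is also basic to the higher Hida theory of Boxer--Pilloni \cite{BP}. Over $\Q$, proofs of other kinds are due to Calegari--Geraghty \cite{CG} and Pan \cite{Pa}.

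Besides the foundations of the theory of Hilbert modular forms, we quote two kinds of results. In geometry we use the local equations of the Iwahori level variety, and the integrality of $T_\fp$ in the form given by Diamond \cite{D1}; see \S\ref{ss:Y}. On the Galois side we use, as the earlier proofs do, lifting theorems in weight two and Hida theory; see \S\ref{ss:inputs}. The construction of companion forms from these in \S\ref{sec:companion} follows the method of Khare--Wintenberger and Gee \cite{KW,Ge}, and the linear combination taken in \S\ref{sec:modularity} is that of \cite{BT,Ka1}.

\subsection{Notation}
Throughout, $p$ is an odd prime, and we fix an isomorphism $\Qpbar\cong\C$. We write $G_F$ for the absolute Galois group of a number field $F$, and $D_v$, $I_v$, $\Frob_v$ for a decomposition group, its inertia subgroup and an arithmetic Frobenius at $v$. The cyclotomic character is $\epsilon$. For an eigenform $g$ of parallel weight $k$ and character $\psi$, the representation $\rho_g$ has determinant $\psi\epsilon^{k-1}$, and the trace of $\rho_g(\Frob_\fl)$ is the eigenvalue of $T_\fl$ for almost all $\fl$.

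Let $L$ be a totally real field of degree $d>1$ and different $\fd$, in which $p$ may ramify. Let $\BB$ be the set of embeddings $L\to\Qpbar$, and $\BB_\fp$ the subset of those inducing the prime $\fp|p$. Let $\varpi_\fp$ be a uniformizer of $L_\fp$. The coefficient field $K$ is a finite extension of $\Q_p$ containing all conjugates of $L$, which we enlarge when convenient. It has ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. For an $\cO$-scheme $W$ we put $W_n=W\otimes\cO/\varpi^n$ and $\overline{W}=W_1$.

\subsection{The Hilbert modular variety of level $\Gamma_1(N)$}
Let $N$ be a sufficiently divisible integer prime to $p$, with $\mu_N\subset K$. Let $X/\cO$ be the Pappas--Rapoport model of level $\Gamma_1(N)$; see \cite{RX} and \cite[\S\S2.2--2.3]{D1}. It is obtained from the moduli scheme of polarized abelian schemes $A$ of dimension $d$, with an action of $\cO_L$, an embedding $\mu_N\otimes\fd^{-1}\to A$, and a filtration of the invariant differentials $\omega_A$ whose graded pieces are line bundles $\omega_\beta$, $\beta\in\BB$, on which $\cO_L$ acts through $\beta$. One divides this scheme by the action of the totally positive units on polarizations; the quotient map is finite \'etale.

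The scheme $X$ is smooth over $\cO$ of relative dimension $d$, and $\omega=\det\omega_A=\bigotimes_\beta\omega_\beta$ descends to $X$. The determinant of Verschiebung is the Hasse invariant $h\in H^0(\Xbar,\omega^{p-1})$. The ordinary locus $X_n^{\ord}$, where $h\neq 0$, is dense in $X_n$, and an ordinary $A$ carries exactly one filtration as above. The Hasse invariant is a product of factors indexed by the primes $\fp|p$. The $\fp$-th factor vanishes on the divisor $Z_\fp$ where $A[\fp^\infty]$ is not ordinary. We write $\cZ_\fp$ for the finite set of generic points of $Z_\fp$, and $v_z$ for the normalized valuation of $\cO_{\Xbar,z}$ when $z\in\cZ_\fp$.

\subsection{The Hilbert modular variety of level $\Gamma_1(N)\cap\Gamma_0(\fp)$}\label{ss:Y}
Fix $\fp|p$. Let $Y/\cO$ be the corresponding model with Iwahori level at $\fp$ \cite[\S2.4]{D1}. It parametrizes isogenies $\phi:A_1\to A_2$ of degree $\Nm\fp$, with kernel in $A_1[\fp]$, compatible with the structures above. The two maps $\pi_1,\pi_2:Y\to X$ are projective, and finite \'etale over $K$. Let
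\[
\phi':A_2\to A_1/A_1[\fp]=A_1\otimes\fp^{-1}
\]
be the complementary isogeny.

Denote by $x_\beta$ and $y_\beta$ the maps induced on $\omega_\beta$ by $\phi$ and $\phi'$. After an \'etale local choice of bases they are functions on $Y$. They are units if $\beta\notin\BB_\fp$, and the bases can be chosen so that $x_\beta y_\beta=\beta(\varpi_\fp)$ if $\beta\in\BB_\fp$. Put
\[
x=\prod_{\beta\in\BB}x_\beta:\ \pi_2^*\omega\to\pi_1^*\omega,\qquad y=\prod_{\beta\in\BB}y_\beta .
\]
Thus $xy$ is $\Nm\fp$ times a unit. We shall use two facts about $Y$.

\begin{itemize}
\item[(Y1)] \emph{Local equations} (\cite[\S3]{ERX}, \cite[\S\S2.4, 4.1]{D1}). At a closed point of $\Ybar$, let $I$ be the set of those $\beta$ for which both $x_\beta$ and $y_\beta$ vanish. The completed local ring of $Y$ at this point is
\[
\cO'[[x_\beta,y_\beta\ (\beta\in I),\ u_1,\dots,u_{d-|I|}]]\big/\big(x_\beta y_\beta-\beta(\varpi_\fp)\big)_{\beta\in I},
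\]
with $\cO'$ unramified over $\cO$.

\item[(Y2)] \emph{Integrality of $T_\fp$} (\cite[Theorem A]{D1}, and the description of the saving trace in \cite[\S1]{D1}). There is an isomorphism $\pi_2^*\omega\cong\pi_1^!\omega$ such that the resulting duality trace $R\pi_{1*}\pi_2^*\omega\to\omega$ equals $\Nm\fp^{-1}\Tr_{\pi_1}\circ\,x$ over $K$.
\end{itemize}

Here $\pi_1^!\omega=\pi_1^*\omega\otimes\cK_Y\otimes\pi_1^*\cK_X^{-1}$, where $\cK$ denotes the dualizing sheaf over $\cO$. We do not need the description of the fibres of $\pi_1$, or the vanishing theorems, which are also proved in \cite{D1}.

\subsection{The Atkin--Lehner automorphism}
The rule $\phi\mapsto\phi'$ is an automorphism $w$ of $Y$. It exchanges $x_\beta$ and $y_\beta$ up to units, and $\pi_1w=\pi_2$. The map $\pi_2w$ is $\pi_1$ followed by the automorphism $A\mapsto A\otimes\fp^{-1}$ of $X$.

\section{Preliminaries on the special fibre of $Y$}

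Only two pieces of $\Ybar$ will be examined. They are the closed subschemes
\[
C=\{x_\beta=0\text{ for all }\beta\in\BB_\fp\},\qquad C'=w(C)=\{y_\beta=0\text{ for all }\beta\in\BB_\fp\}.
\]

\begin{lemma}\label{lem:geometry}\
\begin{enumerate}
\item $Y$ is flat over $\cO$ and $\Ybar$ is reduced. The schemes $C$ and $C'$ are smooth of pure dimension $d$. The function $y$ cuts out a reduced divisor on $C$, and $x$ cuts out a reduced divisor on $C'$.
\item The supports of these divisors are $C\cap\pi_1^{-1}(Z_\fp)$ and $C'\cap\pi_1^{-1}(Z_\fp)$. Over $\Xbar-Z_\fp$, the scheme $\Ybar$ is the disjoint union of $C$ and $C'$.
\item The map $\pi_1:C\to\Xbar$ is an isomorphism.
\item For $z\in\cZ_\fp$, the fibre $\pi_1^{-1}(z)$ meets $C$ in a single point $P_z$ and $C'$ in a single point $P'_z$, each of codimension one. The maps $z\mapsto\pi_2(P_z)$ and $z\mapsto\pi_2(P'_z)$ are permutations of $\cZ_\fp$.
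\item Up to units, $\pi_2^*h=y^{p-1}\pi_1^*h$ on $C$, and $\pi_1^*h=x^{p-1}\pi_2^*h$ on $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from (Y1).

(2) At a geometric point of $\Ybar$, the condition $x\neq0$ means that $\phi$ is \'etale, and it forces the point to lie on $C'$. Likewise $y\neq0$ means that $\phi'$ is \'etale, and forces the point to lie on $C$. In either case $A_1[\fp]$ has a nonzero point, so $A_1[\fp^\infty]$ is ordinary. Conversely, suppose $A_1[\fp^\infty]$ is ordinary. The points of $A_1[\fp]$ form a line over $\cO_L/\fp$, which either lies in $\ker\phi$ or injects into $\ker\phi'$. So one of $\phi,\phi'$ is \'etale. This proves (2). It also shows that each of $C$ and $C'$ has exactly one point above an ordinary geometric point of $\Xbar$: the kernel of $\phi$ is the connected part of $A_1[\fp]$ for $C$, and the \'etale part for $C'$.

(3) Let $J:\pi_1^*\cK_X\to\cK_Y$ be the Jacobian of $\pi_1$ over $K$. It carries $\Tr_{\pi_1}$ to the duality trace, so the isomorphism in (Y2) is $\Nm\fp^{-1}xJ$. Hence $J$ is $y$ times a unit. At a closed point of $C$, the $y_\beta$ with $\beta\notin I$ are units, and $\cK_Y$ is generated by $\bigwedge_{\beta\in I}(dy_\beta/y_\beta)\wedge\bigwedge_i du_i$. So a generator of $\cK_X$ pulls back to a unit times
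\[
\bigwedge_{\beta\in I}dy_\beta\wedge\bigwedge_i du_i .
\]
As these $y_\beta$ and $u_i$ are coordinates on $C$, the map $\pi_1:C\to\Xbar$ is \'etale. It is proper, and bijective on geometric points over the ordinary locus, so it is an isomorphism.

(4) Let $\Phi=\pi_2\circ(\pi_1|_C)^{-1}:\Xbar\to\Xbar$. Its image $\pi_2(C)=\pi_1(C')$ is closed and contains the ordinary locus, so $\Phi$ is surjective. Isogenies preserve ordinarity, so $\Phi^{-1}(Z_\fp)=Z_\fp$. A point mapping into $\cZ_\fp$ thus lies in $Z_\fp$ and has closure of dimension at least $d-1$; hence it belongs to $\cZ_\fp$. Therefore $\Phi^{-1}(\cZ_\fp)$ is a subset of the finite set $\cZ_\fp$ which maps onto $\cZ_\fp$. It follows that $\Phi$ permutes $\cZ_\fp$, and that each $z\in\cZ_\fp$ has a unique preimage $z_0$ in $\Xbar$. This gives the assertions about $P_z$. Since $\pi_1w=\pi_2$, the only point of $C'$ above $z$ is $P'_z=w(P_{z_0})$, and $\pi_2(P'_z)=z_0\otimes\fp^{-1}$.

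(5) Verschiebung commutes with $\phi$, so $x\,\pi_1^*h=x^p\,\pi_2^*h$ on $\Ybar$. By (1) we may cancel $x$ on $C'$. The same argument for $\phi'$ gives the identity on $C$.
\end{proof}

\section{Hilbert modular forms on the ordinary locus}

\subsection{$q$-expansions}\label{ss:q}
The space $H^0(X,\omega^k)\otimes_\cO\C$ is that of classical Hilbert modular forms of parallel weight $k$ and level $\Gamma_1(N)$. The space of $p$-adic forms of weight one is
\[
\cM=\varprojlim_n H^0(X_n^{\ord},\omega).
\]
For an ideal $\fa$ prime to $N$, the diamond operator in weight $k$ is given by $(\langle\fa\rangle f)(A)=\Nm\fa^{-k}\pr^*f(A\otimes\fa^{-1})$, where $\pr$ denotes the natural isogeny. It is induced by an automorphism of the pair $(X,\omega)$, and it fixes $h$.

For a fractional ideal $\fc$, let $\Ta_\fc=(\mathbb{G}_m\otimes\fd^{-1})/q^{\fc^{-1}}$ be the Tate object, with its standard level structure and generator of $\omega$. It is ordinary, and the value on it of a classical or $p$-adic form is
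\[
f(\Ta_\fc)=c_0(\fc,f)+\sum_{\xi\in\fc^{-1},\ \xi\gg0}c(\xi\fc,f)\,q^\xi .
\]
For a classical form, the $c(\fa,f)$ are the usual Fourier coefficients, indexed by integral ideals \cite[\S2]{Shi}. We put $c(\fa,f)=0$ if $\fa$ is not integral.

We use the following standard facts \cite{Ra,RX,D2}. A section of $\omega^k$ over $X_n^{\ord}$ is determined by its $q$-expansions. A classical form with $q$-expansions in $\cO$ lies in $H^0(X,\omega^k)$. Finally, the Koecher principle and the theorem on formal functions, applied to a toroidal compactification, give
\begin{equation}\label{eq:koecher}
H^0(X,\omega)=\varprojlim_n H^0(X_n,\omega).
\end{equation}

If $j\geq n$, the $p^j$-th powers of local lifts of $h$ glue to a section over $X_n$, which we denote by $h^{p^j}$. Its $q$-expansions are $1$, and it is fixed by the diamond operators.

\subsection{The operators $T_\fp$}\label{ss:T}
Take the derived tensor product of the trace in (Y2) with $\cO/\varpi^n$, and pass to cohomology in degree $0$. As $X$ and $Y$ are flat over $\cO$, this gives $\cO_X$-linear maps
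\[
\tau:\pi_{1*}(\pi_2^*\omega|_{Y_n})\to\omega|_{X_n},
\]
compatible with change of $n$. The ordinary locus has the same preimage under $\pi_1$ and $\pi_2$, so $T_\fp=\tau\circ\pi_2^*$ acts on $H^0(X_n^{\ord},\omega)$ and on $\cM$.

Over $X-Z_\fp$ the map $\pi_1$ is finite and flat, and $\tau$ is the reduction of $\Nm\fp^{-1}\Tr_{\pi_1}\circ\,x$. By Lemma \ref{lem:geometry}(2), over $X_n^{\ord}$ it is the sum of two terms $\tau_C$ and $\tau_{C'}$, coming from the open and closed parts of $\pi_1^{-1}(X_n^{\ord})$ supported on $C$ and $C'$. The first part maps isomorphically to $X_n^{\ord}$, by Lemma \ref{lem:geometry}(3) and flatness. Hence, in local bases near any point of $C$,
\begin{equation}\label{eq:tauC}
\tau_C=\Nm\fp^{-1}x=(\text{unit})\cdot y^{-1}.
\end{equation}
This pole is the feature special to weight one. In weight $k\geq 2$ the corresponding term is $\Nm\fp^{-1}x^k$, which vanishes on $C$.

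\begin{lemma}\label{lem:q}
Let $f\in\cM$ be an eigenvector of $\langle\fp\rangle$ with all $c_0(\fc,f)=0$. Then all $c_0(\fc,T_\fp f)=0$, and for every integral ideal $\fa$
\[
c(\fa,T_\fp f)=c(\fa\fp,f)+c(\fa\fp^{-1},\langle\fp\rangle f).
\]
\end{lemma}

\begin{proof}
This is the classical computation, which involves only Tate objects. Work over the $p$-adic completion of the base of $\Ta_\fc$, and make a finite extension, flat over $\cO$, over which the $\Nm\fp+1$ subgroups $H=\ker\phi$ are defined. Then
\[
(T_\fp f)(\Ta_\fc)=\Nm\fp^{-1}\sum_H\pr^*f(\Ta_\fc/H).
\]
The quotients by the $\Nm\fp$ \'etale subgroups are obtained from $\Ta_{\fc\fp}$ by the substitutions $q^\xi\mapsto\nu(\xi)q^\xi$, where $\nu$ runs over the characters of $(\fc\fp)^{-1}/\fc^{-1}$. Their sum gives the first term. The quotient by the multiplicative subgroup is $\Ta_{\fc\fp^{-1}}\otimes\fp^{-1}$. It contributes $(\langle\fp\rangle f)(\Ta_{\fc\fp^{-1}})$, which is the second term.
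\end{proof}

\section{Extension across the non-ordinary locus}

In this section we prove Theorem \ref{thm:extension}, by induction on $n$. There is nothing to prove for $n=0$. So let $f\in H^0(X_{n+1}^{\ord},\omega)$ satisfy $T_\fp f=a_\fp f$ for all $\fp|p$, and assume that its reduction extends to $f_n\in H^0(X_n,\omega)$.

By flatness, multiplication by $\varpi^n$ identifies sections on $\Xbar$ with sections on $X_{n+1}$ that vanish modulo $\varpi^n$, and similarly on $Y$. The schemes $X_n$ and $X_{n+1}$ have no embedded points. Hence extensions from the ordinary locus are unique, and a rational section $s$ on $\Xbar$ is regular at a point if and only if $\varpi^ns$ is regular there on $X_{n+1}$.

Near any point of $\Xbar$ we may lift $f_n$ to a section $g$ of $\omega$ on $X_{n+1}$. Then
\[
f=g+\varpi^ns,
\]
where $s$ is a rational section of $\omega$ on $\Xbar$, regular on the ordinary part of the neighbourhood. Another lift changes $s$ by a regular section. So for $z\in\bigcup_\fp\cZ_\fp$ the pole order
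\[
m(z)=\max\{0,-v_z(s)\}
\]
is well defined. If all the $m(z)$ vanish, then each $s$ is regular because $\Xbar$ is normal, and $f$ extends to $X_{n+1}$.

Suppose therefore that $m$ is not identically zero on $\cZ_\fp$ for some $\fp$, and let $Y$ be the Iwahori level variety at this prime. We shall derive a contradiction. Put
\[
\delta=\max_{z\in\cZ_\fp}\frac{m(z)}{v_z(h)}>0 .
\]
By Lemma \ref{lem:geometry}(4), we can choose $z\in\cZ_\fp$ so that the maximum is attained \emph{at the point $\pi_2(P_z)$}. Write $P=P_z$ and $P'=P'_z$. Fix decompositions
\[
f=g+\varpi^ns\quad\text{near }\pi_2(P),\qquad f=g'+\varpi^ns'\quad\text{near }\pi_2(P'),
\]
with $g=g'$ if $P=P'$. Let $t\in\cO_{X,z}$ lift a uniformizer of $\cO_{\Xbar,z}$, and regard it as a function on $Y$ through $\pi_1$. Let $v$ and $v'$ be the valuations of the discrete valuation rings $\cO_{C,P}$ and $\cO_{C',P'}$, scaled so that $v(t)=v'(t)=1$. By Lemma \ref{lem:geometry}(1)--(3), $v$ is identified with $v_z$, and $v(y)=1$.

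\begin{lemma}\label{lem:choice}
The number $M=-v(\pi_2^*s)$ is a positive integer, and
\[
M>m(z),\qquad M>-v'(\pi_2^*s').
\]
\end{lemma}

\begin{proof}
Since $y$ vanishes at $P$ and $x$ at $P'$, Lemma \ref{lem:geometry}(5) gives
\[
v'(\pi_2^*h)<v_z(h)<v(\pi_2^*h).
\]
An extension of discrete valuation rings preserves ratios of valuations. So $M=\delta\,v(\pi_2^*h)>\delta\,v_z(h)$ by the choice of $z$. On the other hand, the definition of $\delta$ gives $m(z)\leq\delta\,v_z(h)$ and $-v'(\pi_2^*s')\leq\delta\,v'(\pi_2^*h)<\delta\,v_z(h)$.
\end{proof}

Let $S=Y_{n+1}\times_{\pi_1,X}\Spec\cO_{X,z}$. Its special fibre $\overline{S}$ is a localization of $\Ybar$, so it is reduced. By properness every point of $S$ specializes to a point above $z$. It follows that
\[
C\cap S=\Spec\cO_{C,P}=\{\eta,P\},\qquad C'\cap S=\Spec\cO_{C',P'}=\{\eta',P'\}.
\]
By Lemma \ref{lem:geometry}(2), $\eta$ and $\eta'$ are the only points of $S$ that do not lie above $z$.

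\begin{lemma}\label{lem:glue}
There is a section $G\in H^0(S,\pi_2^*\omega)$ which equals $t^M\pi_2^*g$ at $\eta$ and $t^M\pi_2^*f$ at $\eta'$.
\end{lemma}

\begin{proof}
We cover $S$ by open sets, each equipped with a lift of $\pi_2^*f_n$ modulo $\varpi^{n+1}$. If $P\neq P'$, take a neighbourhood of $P$ disjoint from $C'$ with the lift $\pi_2^*g$, and a neighbourhood of $P'$ disjoint from $C$ with the lift $\pi_2^*g'$. If $P=P'$, take a single neighbourhood with the lift $\pi_2^*g=\pi_2^*g'$. Complete the cover by affine open sets disjoint from $C\cup C'$, with arbitrary lifts.

The intersection of two distinct members of the cover contains neither $\eta$ nor $\eta'$, so $t$ vanishes at all of its points. As $\overline{S}$ is reduced, $t$ is zero modulo $\varpi$ there. The two lifts agree modulo $\varpi^n$, so they become equal after multiplication by $t$. Since $M\geq1$, the lifts multiplied by $t^M$ glue to a section $G_0$ on $S$. It equals $t^M\pi_2^*g$ at $\eta$ and $t^M\pi_2^*g'$ at $\eta'$.

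It remains to correct the value at $\eta'$. By Lemma \ref{lem:choice}, the section $u=t^M\pi_2^*s'$ on $C'\cap S$ is regular and vanishes at $P'$. It is therefore divisible by $x$, which is a uniformizer of $\cO_{C',P'}$ by Lemma \ref{lem:geometry}(1). On $\Ybar$ the function $x$ kills the ideal $(y_\beta)_{\beta\in\BB_\fp}$ of $C'$, so multiplication by $x$ maps $\cO_{C'}$ into $\cO_{\Ybar}$. Hence $u$ extends by zero to a section on $\overline{S}$ supported on $\{\eta',P'\}$. Take $G=G_0+\varpi^nu$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:extension}]
The section $G$ agrees with $t^M\pi_2^*f$ at $\eta'$, and differs from it by $\varpi^nt^M\pi_2^*s$ at $\eta$. Applying $\tau$ and using $\tau(\pi_2^*f)=a_\fp f$, we find
\[
\varpi^n\,\tau_C(t^M\pi_2^*s)=a_\fp\,t^Mf-\tau(G)
\]
at the generic point of $\Spec\cO_{X_{n+1},z}$. The right hand side is regular at $z$: the first term because $M>m(z)$, and the second because $G$ is defined on all of $S$. But $v(t^M\pi_2^*s)=0$ and $v(y)=1$, so \eqref{eq:tauC} shows that $\tau_C(t^M\pi_2^*s)$ has a simple pole at $z$. This contradiction completes the induction.
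\end{proof}

In view of \eqref{eq:koecher}, we deduce:

\begin{cor}\label{cor:classical}
An element of $\cM$ which is an eigenvector of $T_\fp$ for every $\fp|p$ is a classical Hilbert modular form of parallel weight one. \qed
\end{cor}

\section{Hida theory and companion forms}\label{sec:companion}

In this section $\rho:G_L\to\GL_2(\cO)$ satisfies the hypotheses of Theorem \ref{thm:main} with $F=L$, and is moreover \emph{unramified} at every $\fp|p$. We write $\alpha_\fp,\beta_\fp$ for the eigenvalues of $\rho(\Frob_\fp)$, which differ modulo $\varpi$. The character $\psi=\det\rho$ has finite order, by class field theory. Let $\Sigma$ be the set of primes which divide $p$ or at which $\rho$ ramifies. All deformations below are unramified at the primes outside $\Sigma$.

We record Fourier coefficients in the formal Dirichlet series $D(f)=\sum_\fa c(\fa,f)[\fa]$, where $[\fa][\fa']=[\fa\fa']$.

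\begin{prop}\label{prop:companion}
There is an $N$ prime to $p$ with the following property. After enlarging $K$, for every choice $\gamma=(\gamma_\fp)_{\fp|p}$ with $\gamma_\fp\in\{\alpha_\fp,\beta_\fp\}$, there is a form $f_\gamma\in\cM$ with character $\psi$, with all $c_0(\fc,f_\gamma)=0$, and with
\[
D(f_\gamma)=\prod_{\fl\notin\Sigma}\det\big(1-\rho(\Frob_\fl)[\fl]\big)^{-1}\prod_{\fp|p}\big(1-\gamma_\fp[\fp]\big)^{-1}.
\]
\end{prop}

\subsection{Results in regular weight}\label{ss:inputs}
The proof uses the following known results. The hypotheses on $\rhobar$ in Theorem \ref{thm:main}, including the one for $p=5$, are needed for the first three.

\begin{itemize}
\item[(R1)] (\cite[Theorem 3.5.5]{Ki1}) Let $\chi$ have finite order. A deformation of $\rhobar$ to $\overline{\Z}_p$ with determinant $\chi\epsilon$, which is potentially Barsotti--Tate and potentially ordinary at each $\fp|p$, arises from a Hilbert newform of parallel weight two.

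\item[(R2)] (\cite[Proposition 3.1.5]{Ge}) For each $v\in\Sigma$, choose an irreducible component of the reduced $\cO$-flat ring of lifts of $\rhobar|_{D_v}$ with determinant $\chi\epsilon$ and a given inertial type. For $v|p$, require the lifts to be potentially Barsotti--Tate and the component to be potentially ordinary. Then the ring of deformations of $\rhobar$ with determinant $\chi\epsilon$ that lie on these components is finite over $\cO$.

\item[(R3)] (\cite[Proposition 4.1.5]{Ki2}, \cite[Proposition 3.1.1]{Ge}) For a fixed determinant, the ring of deformations of $\rhobar$ framed at $\Sigma$ has a presentation over the completed tensor product of the local lifting rings with $r+|\Sigma|-1$ generators and $r+d$ relations, for some $r$. It is a power series ring in $4|\Sigma|-1$ variables over the unframed ring.

\item[(R4)] (\cite[Theorem 2.5]{Sho}) For $v\nmid p$, the ring of lifts of $\rhobar|_{D_v}$ is a complete intersection, flat of relative dimension $4$ over $\cO$. As $p$ is odd, twisting shows that the same holds for a fixed determinant, with relative dimension $3$.

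\item[(R5)] (Hida's control theorem \cite[\S3]{Hi}) Let $\fn$ be an ideal prime to $p$ and supported on $\Sigma$. Let $\TT$ be the inverse limit over $r$ of the $\cO$-algebras generated by $T_\fl$ and $S_\fl=\Nm\fl\langle\fl\rangle$ for $\fl\notin\Sigma$, and $U_\fp$ for $\fp|p$, on the ordinary cusp forms of parallel weight two and level $\Gamma_1(\fn p^r)$. Let $k\geq2$. A continuous $\cO$-algebra map $\TT\to\Qpbar$ with $S_\fl\mapsto\psi(\fl)\Nm\fl^{k-1}$ gives the eigenvalues of an ordinary cusp form of parallel weight $k$, character $\psi$ and level $\Gamma_1(\fn p^r)$ for some $r$.
\end{itemize}

\subsection{An ordinary deformation ring}
Fix $\gamma$. Let $\Lambda=\cO[[1+p\Z_p]]$, and let $\kappa:G_L\to1+p\Z_p\subset\Lambda^\times$ be the pro-$p$ part of $\epsilon$, with values in the group-like elements. Let $R$ be the universal $\Lambda$-algebra for deformations of $\rhobar$ with determinant $\psi\kappa$ whose restriction to each $D_\fp$, $\fp|p$, has an unramified free quotient of rank one on which $\Frob_\fp$ acts by a lift of $\gamma_\fp\bmod\varpi$. This quotient is unique, since $\alpha_\fp\not\equiv\beta_\fp$. Let $\tilde\gamma_\fp\in R$ be the eigenvalue of $\Frob_\fp$ on it.

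A \emph{point} of $R$ is a continuous $\cO$-algebra map $\lambda:R\to\Qpbar$. We say it has \emph{weight $(k,\zeta)$} if it restricts to $a\mapsto a^{k-1}\zeta(a)$ on $1+p\Z_p$, with $\zeta$ of finite order, and \emph{weight $k$} if moreover $\zeta=1$. The representation $\rho$ defines a point $\lambda_\rho$ of weight $1$, with $\lambda_\rho(\tilde\gamma_\fp)=\gamma_\fp$.

In weight $(2,\zeta)$ the determinant is $\chi\epsilon$ with $\chi$ of finite order. Call $\zeta$ \emph{good} if $\chi$ is ramified at every $\fp|p$; all but finitely many $\zeta$ are good. For good $\zeta$, a local lift at $\fp$ of the above shape in characteristic zero is ordinary, hence potentially semistable, of inertial type $\chi\oplus1$. Its monodromy vanishes because the two inertial characters differ. So it is potentially Barsotti--Tate and potentially ordinary.

\begin{lemma}\label{lem:free}
$R$ is a free $\Lambda$-module of finite rank.
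\end{lemma}

\begin{proof}
For $v\in\Sigma$, let $R_v$ be the $\Lambda$-algebra of lifts of $\rhobar|_{D_v}$ satisfying the conditions that define $R$. Put $d_v=[L_v:\Q_p]$ if $v|p$, and $d_v=0$ otherwise. We claim that $R_v$ is a complete intersection, flat over $\Lambda$ of relative dimension $3+d_v$. For $v\nmid p$ this follows from (R4) on twisting by $\kappa^{1/2}$.

For $v=\fp$, let $\chi_2$ be the universal unramified quotient character, with values in $B=\Lambda[[T]]$, and let $\chi_1=\psi\kappa/\chi_2$. As $\chi_1/\chi_2$ is residually nontrivial, local duality and the Euler characteristic formula show that its cohomology is computed, after any base change, by a complex $B^{d_\fp+e}\to B^e$ in degrees $1$ and $2$, with $e\leq1$. A lift consists of a specialization of $\chi_2$, a line, and a cocycle for $\chi_1/\chi_2$. The line and the coboundaries contribute one variable each. So $R_\fp$ is the quotient of a power series ring over $B$ in $d_\fp+e+2$ variables by $e$ linear forms. If $e=1$, the form is nonzero modulo $\fm_\Lambda$. Indeed, over $\F[[T]]$ the character $\chi_1/\chi_2=\psi\chi_2^{-2}$ is nonconstant, so its $H^2$ is torsion by local duality. This proves the claim.

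Twisting by $\kappa^{1/2}$ and base change give the presentation in (R3) for the framed version of $R$ over $\widehat{\bigotimes}_\Lambda R_v$. The latter ring is a complete intersection of relative dimension $3|\Sigma|+d$. After killing the $4|\Sigma|-1$ framing variables, we are left with as many relations as generators:
\[
R\cong\Lambda[[T_1,\dots,T_b]]/(r_1,\dots,r_b).
\]
Now let $\wp\subset\Lambda$ be the prime of weight $(2,\zeta)$ for one good $\zeta$, with $K$ sufficiently large. Each $R_v/\wp$ is flat over $\cO$, so its irreducible components are of the kind considered in (R2). Thus $\Spec R/\wp$ is covered by finitely many closed subschemes that are finite over $\cO$. Hence $R/\fm_\Lambda$ is Artinian and $R$ is finite over $\Lambda$. The presentation then shows that $R$ is Cohen--Macaulay of the same dimension as the regular ring $\Lambda$, so it is free.
\end{proof}

\begin{lemma}\label{lem:classicalpoints}
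There is an ideal $\fn$ prime to $p$ such that every point $\lambda$ of $R$ of weight $k>2$, with $k\equiv1\pmod{p-1}$, arises from a newform of parallel weight $k$, character $\psi$ and level dividing $\fn$. The roots of its Hecke polynomial at $\fp|p$ are $\lambda(\tilde\gamma_\fp)$ and $\psi(\fp)\Nm\fp^{k-1}/\lambda(\tilde\gamma_\fp)$.
\end{lemma}

\begin{proof}
By (R1), each point of weight $(2,\zeta)$ with $\zeta$ good arises from a newform. By local-global compatibility \cite{Ca,Ta,Ki3}, the $U_\fp$-eigenvalue of this newform is the value of $\tilde\gamma_\fp$, and its level away from $p$ is an Artin conductor. These conductors divide a fixed $\fn$, because their Swan parts depend only on $\rhobar$.

By Lemma \ref{lem:free} these points are Zariski dense in $\Spec R$. They therefore embed the compact ring $R^{\mathrm{red}}$ as a closed subring of a product of copies of $\overline{\Z}_p$. The newforms give a map from $\TT$ to the same product. It sends $T_\fl$, $S_\fl$ and $U_\fp$ to the universal trace of $\Frob_\fl$, its determinant, and $\tilde\gamma_\fp$. So it factors through $R^{\mathrm{red}}$.

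Now apply (R5) to the composite of $\TT\to R^{\mathrm{red}}$ with $\lambda$. An ordinary eigenform of weight $k>2$ whose character is unramified at $\fp$ comes from a newform of level prime to $\fp$, and its $U_\fp$-eigenvalue is a root of the Hecke polynomial. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:companion}]
Put $k_j=1+(p-1)p^j$. We first find points $\lambda_j$ of weight $k_j$ that converge to $\lambda_\rho$. Choose $r\in R$ vanishing at $\lambda_\rho$ and at none of the finitely many other points of weight $1$. The norm of $r$ from $R$ to $\Lambda$ vanishes in weight $1$, so its value in weight $k_j$ tends to $0$. We can therefore choose $\lambda_j$ of weight $k_j$ with $\lambda_j(r)\to0$. These points have bounded degree over $K$, so after enlarging $K$ they all lie in the compact set of $\cO$-valued points. Any limit point has weight $1$ and kills $r$. Hence $\lambda_j\to\lambda_\rho$.

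Let $g_j$ be the newform attached to $\lambda_j$ by Lemma \ref{lem:classicalpoints}, with its Euler factors removed at the primes of $\Sigma$ not dividing $p$. Then $g_j\in H^0(X,\omega^{k_j})$, for a level $N$ prime to $p$ and independent of $j$ and $\gamma$. Fix $n$. For large $j$ we have $\lambda_j\equiv\lambda_\rho$ and $\Nm\fp^{k_j-1}\equiv0$ modulo $\varpi^n$. Thus
\[
g_j/h^{p^j}\in H^0(X_n^{\ord},\omega)
\]
has character $\psi$, and its $q$-expansions are the required ones modulo $\varpi^n$. By \S\ref{ss:q}, these sections are compatible as $n$ varies, and they define $f_\gamma$.
\end{proof}

\section{Modularity in weight one}\label{sec:modularity}

\begin{prop}\label{prop:unramified}
Let $\rho:G_L\to\GL_2(\cO)$ be as in \S\ref{sec:companion}. Then $\rho$ arises from a cuspidal Hilbert eigenform of parallel weight one.
\end{prop}

\begin{proof}
Let $\gamma'_\fp$ denote the eigenvalue other than $\gamma_\fp$. Since $\gamma_\fp-\gamma'_\fp$ is a unit, we may set
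\[
f=\sum_\gamma\Big(\prod_{\fp|p}\frac{\gamma_\fp}{\gamma_\fp-\gamma'_\fp}\Big)f_\gamma\ \in\cM .
\]
By partial fractions,
\[
D(f)=\prod_{\fl\notin\Sigma}\det\big(1-\rho(\Frob_\fl)[\fl]\big)^{-1}\prod_{\fp|p}\big(1-\alpha_\fp[\fp]\big)^{-1}\big(1-\beta_\fp[\fp]\big)^{-1}.
\]
In particular $f\neq0$, and
\[
c(\fa\fp,f)+\alpha_\fp\beta_\fp\,c(\fa\fp^{-1},f)=(\alpha_\fp+\beta_\fp)\,c(\fa,f)
\]
for all integral $\fa$. As $\langle\fp\rangle f=\psi(\fp)f=\alpha_\fp\beta_\fp f$, Lemma \ref{lem:q} gives $T_\fp f=(\alpha_\fp+\beta_\fp)f$. By Corollary \ref{cor:classical}, $f$ is classical.

The Euler product shows that, for almost all $\fl$, the form $f$ is an eigenvector of $T_\fl$ with eigenvalue the trace of $\rho(\Frob_\fl)$. It is cuspidal because $\rho$ is absolutely irreducible. The representation attached to it \cite{RT,Wi} is $\rho$, by the Chebotarev density theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
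Let $\fp|p$ be a prime of $F$. The lifts of Frobenius generate $D_\fp$ topologically, so one of them, say $\sigma_\fp$, satisfies $\alpha_\fp(\sigma_\fp)\not\equiv\beta_\fp(\sigma_\fp)\pmod\fm$. The group $I'_\fp=I_\fp\cap\ker\rho$ has finite index in $I_\fp$, and $D_\fp/I'_\fp$ is abelian. Hence $\sigma_\fp$ and $I'_\fp$ topologically generate an open normal subgroup of $D_\fp$, whose inertia subgroup is $I'_\fp$. Let $E_\fp/F_\fp$ be the corresponding extension. Over $E_\fp$ the representation $\rho$ is unramified, and its Frobenius eigenvalues differ modulo $\fm$.

By \cite[Lemma 4.1.2]{CHT}, a number field has a finite soluble Galois extension with prescribed Galois completions at finitely many places, linearly disjoint from a given finite Galois extension. Choose such an $L/F$ which is split at the real places, has completions $E_\fp$ above $p$, is nontrivial at some other place, and is linearly disjoint from the field cut out by $\rhobar$ and $\zeta_p$. Then $L\neq\Q$ is totally real. Using the base change of $g$ \cite{La}, we see that $\rho|_{G_L}$ is as in \S\ref{sec:companion}. By Proposition \ref{prop:unramified}, it arises from a cusp form of parallel weight one.

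We descend to $F$ through cyclic extensions $L_1/L_0$ of prime degree. Suppose that $\rho|_{G_{L_1}}$ arises from a cuspidal automorphic representation $\Pi_1$ of parallel weight one. By strong multiplicity one, $\Pi_1$ is invariant under $\mathrm{Gal}(L_1/L_0)$. So it is the base change of a cuspidal representation $\Pi_0$ over $L_0$ \cite{La}, which has parallel weight one because the real places split. The representations $\rho_{\Pi_0}$ and $\rho|_{G_{L_0}}$ have the same absolutely irreducible restriction to $G_{L_1}$, so they differ by a character of $\mathrm{Gal}(L_1/L_0)$. Thus $\rho|_{G_{L_0}}$ arises from a twist of $\Pi_0$.

We conclude that $\rho\cong\rho_f$ for a newform $f$ of parallel weight one over $F$. Comparison of functional equations \cite[\S12]{JL} shows that the level of $f$ is the Artin conductor of $\rho$.

Finally, suppose that the $\alpha_\fp/\beta_\fp$ are tame. By class field theory there is a character $\chi$ of $G_F$ of finite order which agrees on each $I_\fp$ with one of $\alpha_\fp,\beta_\fp$. We may take $\chi=1$ if one of the two is unramified for each $\fp$. The conductor of $\rho\otimes\chi^{-1}$ has exponent at most one at each $\fp|p$, so the corresponding twist of $f$ has level $\Gamma_1(Np)$ with $N$ prime to $p$.
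\end{proof}

\end{document}
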